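\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pf}{\noindent\underline{Proof.}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{THE PINK--ROESSLER CONJECTURE\\ FOR TORSION LINE BUNDLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

While giving an algebraic proof of the theorem of Green, Lazarsfeld and Simpson on cohomology jump loci (\cite{GL}, \cite{Si}), Pink and Roessler found a symmetry of the Hodge numbers of torsion line bundles (\cite{PR}). For a vector bundle $L$ on a smooth projective variety $X$ over an algebraically closed field $k$, put
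$$
h^m(L)=\sum_{i+q=m}\dim H^q(X,L\otimes\Omega^i_X).
$$
They proved that in characteristic zero
\begin{equation}\label{eq:pr}
h^m(L^a)=h^m(L)
\end{equation}
whenever $L$ is a line bundle of finite order $n$ and $a$ is prime to $n$. They conjectured that (\ref{eq:pr}) holds in characteristic $p$ if $X$ lifts to $W_2(k)$ and $\dim X\leq p$ (\cite[Conjecture 5.1]{PR}; we use the formulation of \cite{EO}).

The conjecture has two basic cases, of different natures. If $n$ is prime to $p$, the theorem of Deligne and Illusie (\cite{DI}) gives $h^m(L)\leq h^m(L^p)$. Hence (\ref{eq:pr}) holds when $a$ is congruent to a power of $p$ modulo $n$; this is the argument of \cite{PR}. If $n=p$, then $L$ determines a closed one-form $\omega$, and $h^m(L^a)$ is the dimension of the $m$-th hypercohomology of $(\Omega^*_X,d+a\omega)$. Esnault and Ogus asked whether, for a closed one-form $\omega$, the dimension of the hypercohomology of $(\Omega^*_X,d+c\omega)$ is independent of $c\in k^*$ (\cite[Question 4]{EO}). They proved this for varieties that are ordinary in the sense of Bloch and Kato, and deduced the case $n=p$ of the conjecture for such varieties. They suspected that the answer is negative in general, but had no example.

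In this paper we disprove the conjecture in the first case. In the second case we prove it, with no ordinarity assumption, when $\dim X\leq (p+1)/2$.

The main step is a comparison theorem. Let $p$ be odd and let $X$ lift to $W_2(k)$. We show that for every global one-form $\omega$
\begin{equation}\label{eq:main}
\dim\HH^m(X,(\Omega^*_X,\,d+\omega))=\dim\HH^m(X,(\Omega^*_X,\,\omega\wedge)),\qquad 2m<p
\end{equation}
(Theorem \ref{th:comparison}). There is no condition on the dimension of $X$ or on the zeros of $\omega$. The right hand side does not change when $\omega$ is rescaled, so (\ref{eq:pr}) holds for $n=p$ and $2m<p$. By duality it then holds for all $m$ if $\dim X\leq(p+1)/2$ (Theorem \ref{th:orderp}). This covers all liftable surfaces, and all liftable threefolds if $p\geq5$.

Formula (\ref{eq:main}) is an analogue of the theorem of Barannikov and Kontsevich on exact forms, which Ogus and Vologodsky proved by means of their Cartier transform (\cite{OV}). We use the same transform, in the explicit form due to Lan, Sheng and Zuo (\cite{LSZ}). There are two difficulties. The transform applies to nilpotent connections, and $d+\omega$ is in general not nilpotent. Moreover, it does not preserve the line $k\omega$ in $H^1_{dR}(X)$. To deal with the second difficulty we treat all directions in $H^1_{dR}(X)$ at once and compare Hilbert functions of determinantal ideals. This step plays the role that Wintenberger's splitting of the Hodge filtration (\cite{W}) plays for Fontaine--Laffaille modules. To deal with the first, we represent the complexes $(\Omega^*_X,ud+z\omega)$ by matrices of homogeneous polynomials in $u,z$ of small degree. Information at $z=0$ to finite order is then enough to compare their ranks at $z=1$.

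Next we turn to examples, all obtained by the construction of Godeaux, Serre and Raynaud (\cite{Se}, \cite{R}). For every $p$ and every $n>1$ prime to $p$ we find a surface that lifts to $W(k)$, and a line bundle $L$ of order $n$ on it, with
$$
h^1(L^a)=\begin{cases}1&\text{if $a$ is congruent to a power of $p$ modulo $n$,}\\ 0&\text{otherwise}\end{cases}
$$
(Theorem \ref{th:counter}). Thus the conjecture is false in every positive characteristic. The case of order prime to $p$ is sometimes quoted as known (see \cite{Cu}); in fact it holds only for the exponents reached by the argument recalled above. We also find a surface, necessarily not liftable, for which the question of Esnault and Ogus has a negative answer (Theorem \ref{th:nolift}).

Two cases are not decided here. One is $n=p$ in the middle degrees when $(p+1)/2<\dim X\leq p$. The other is $n=p^r$ with $r\geq2$.

\section{The twisted de Rham complex}\label{s:twisted}

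Throughout, $k$ is algebraically closed of characteristic $p>0$, and $X$ is smooth, projective and connected. We write $\sigma$ for the Frobenius of $k$ and $F$ for the absolute Frobenius of $X$. In Sections \ref{s:twisted}--\ref{s:comparison} we assume that $p$ is odd, and we fix a lifting of $X$ to $W_2(k)$ and an integer $m$ with
$$
0\leq 2m<p.
$$
For a flat bundle or a Higgs bundle $\EE$, let $H^j(\EE)$ be the hypercohomology of its de Rham or Higgs complex. For any vector bundle $M$, the bundle $F^*M$ has a canonical flat connection, denoted by $\nabla$.

\begin{definition}
A vector bundle $M$ is periodic if $(F^f)^*M\simeq M$ for some $f\geq1$.
\end{definition}
For instance, a line bundle of finite order prime to $p$ is periodic. Fix a periodic $M$ and put
\begin{equation}\label{eq:E}
E=\bigoplus_{l=1}^{f}(F^l)^*M .
\end{equation}
Give each summand its canonical connection. Then $(F^*E,\nabla)\simeq(E,\nabla)$.

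Choose a finite ordered affine covering $\{U_\alpha\}$ of $X$. A class in $H^1_{dR}(X)$ is represented by a pair $(c,\eta)$, where $c=(c_{\alpha\beta})$ is a \v Cech cocycle of functions, the $\eta_\alpha$ are closed one-forms, and $dc_{\alpha\beta}=\eta_\beta-\eta_\alpha$. The coboundaries are the pairs $(y_\beta-y_\alpha,\,dy_\alpha)$ with $y_\alpha\in\OO(U_\alpha)$.

Choose a lifting of Frobenius over each $U_\alpha$. As in \cite{DI}, these liftings give $p$-linear maps $\zeta_\alpha:\Omega^1\to\Omega^1$ on $U_\alpha$ and $\gamma_{\alpha\beta}:\Omega^1\to\OO$ on $U_\alpha\cap U_\beta$. The map $\zeta_\alpha$ takes values in closed forms and induces the inverse Cartier operator. The $\gamma_{\alpha\beta}$ form a cocycle, and $d\gamma_{\alpha\beta}=\zeta_\beta-\zeta_\alpha$. Define a $p$-linear map
$$
\Phi:H^1(X,\OO)\oplus H^0(X,\Omega^1)\to H^1_{dR}(X),\qquad
\Phi(c,\omega)=(c^p+\gamma(\omega),\,\zeta(\omega)).
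$$

\begin{lemma}[\cite{DI}]\label{l:Phi}
The map $\Phi$ is bijective. Every global one-form is closed, and $H^1_{dR}(X)\to H^1(X,\OO)$ is surjective.
\end{lemma}
\pf The Cartier isomorphism gives an exact sequence of semilinear maps $0\to H^1(\OO)\to H^1_{dR}\to H^0(\Omega^1)$. The first map is $c\mapsto\Phi(c,0)$, and $\omega\mapsto\Phi(0,\omega)$ is a section of the second. So $\Phi$ is bijective. The other assertions follow by counting dimensions in $0\to H^0(\Omega^1_{\rm closed})\to H^1_{dR}\to H^1(\OO)$. \epf

Choose a basis $\omega_1,\dots,\omega_g$ of $H^0(X,\Omega^1)$. Choose de Rham cocycles $(c_1,\eta_1),\dots,(c_b,\eta_b)$ such that the $c_\lambda$ give a basis of $H^1(X,\OO)$. The pairs $(c_\lambda,\eta_\lambda)$ and $(0,\omega_\nu)$ then give a basis of $H^1_{dR}(X)$. Introduce variables $u$, $s=(s_1,\dots,s_b)$, $t=(t_1,\dots,t_g)$, and put
$$
S=k[s,t],\qquad B=S[u]/(s)^{m+1},\qquad R=S/(s,t)^{m+1}.
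$$
We write $s\cdot c=\sum s_\lambda c_\lambda$, and similarly $s\cdot\eta$ and $t\cdot\omega$. The exponentials below are defined because $m<p$.

\begin{definition}
For a $B$-module $Q$, let $\EE(Q)$ be the sheaf whose sections are the families of sections $y_\alpha$ of $E\otimes_kQ$ over $U_\alpha$ with $y_\alpha=\exp(s\cdot c_{\alpha\beta})\,y_\beta$. Equip it with the operator given on $U_\alpha$ by
\begin{equation}\label{eq:uconn}
u\nabla+u\,s\cdot\eta_\alpha+t\cdot\omega .
\end{equation}
\end{definition}
These operators glue since $dc_{\alpha\beta}=\eta_\beta-\eta_\alpha$. All the forms involved are closed, so $\EE(Q)\otimes\Omega^*_X$ is a complex. (This is a family of $\lambda$-connections in the sense of Deligne, with parameter $u$.)

For an $R$-module $Q$ and $\epsilon\in\{0,1\}$, let $\EE_\epsilon(Q)$ be the result of letting $u$ act by $\epsilon$. If $Q$ is finite dimensional, $\EE_0(Q)$ is a Higgs bundle and $\EE_1(Q)$ is a flat bundle.

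\section{The finite complex}\label{s:finite}

Put
$$
V^{i,q}=H^q(X,E\otimes\Omega^i),\qquad V^j=\bigoplus_{i+q=j}V^{i,q}.
$$

\begin{proposition}\label{p:model}
There is a $B$-linear differential
$$
\delta^j=\delta^j(u;s,t):V^j\otimes B\to V^{j+1}\otimes B
$$
with the following properties.
\begin{enumerate}
\item For every $B$-module $Q$, the complex $(V^*\otimes Q,\delta)$ computes the hypercohomology of $\EE(Q)\otimes\Omega^*_X$.
\item The component of $\delta$ from $V^{i,q}$ to $V^{i',q'}$ is homogeneous of degree $i'-i$ in the variables $(u,t)$. In particular it vanishes if $i'<i$.
\item $\delta$ is block diagonal with respect to the decomposition (\ref{eq:E}).
\end{enumerate}
\end{proposition}
\pf Let $C=\bigoplus_{i,q}\check C^q(E\otimes\Omega^i)$, with the \v Cech differential $\partial$. On $U_{\alpha_0}\cap\dots\cap U_{\alpha_q}$, identify $\EE(Q)$ with $E\otimes Q$ by means of the index $\alpha_0$. The total \v Cech complex of $\EE(Q)\otimes\Omega^*$ becomes $C\otimes Q$ with the differential $\partial+P$, where $P=P_0+P_1$ and
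$$
(P_0y)_{\alpha_0\dots\alpha_{q+1}}=\bigl(\exp(s\cdot c_{\alpha_0\alpha_1})-1\bigr)\,y_{\alpha_1\dots\alpha_{q+1}},
$$
$$
(P_1y)_{\alpha_0\dots\alpha_q}=(-1)^q\bigl(u\nabla+(u\,s\cdot\eta_{\alpha_0}+t\cdot\omega)\wedge\bigr)\,y_{\alpha_0\dots\alpha_q}.
$$
The operator $P_0$ preserves $i$, has coefficients in the ideal $(s)$, and does not involve $u$ or $t$. The operator $P_1$ raises $i$ by one and is homogeneous of degree one in $(u,t)$.

Choose a contraction of $(C,\partial)$ onto its cohomology $V$. It consists of chain maps $\iota:V\to C$, $\rho:C\to V$ and a homotopy $\kappa$ with
$$
\rho\iota=1,\qquad 1-\iota\rho=\partial\kappa+\kappa\partial,\qquad \kappa^2=0,\quad\kappa\iota=0,\quad\rho\kappa=0.
$$
We choose it to preserve $i$ and the decomposition (\ref{eq:E}). The operator $\kappa P$ on $C\otimes B$ is nilpotent, since $i\leq\dim X$ and $(s)^{m+1}=0$. By the homological perturbation lemma (see \cite{Cr}),
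$$
\delta=\sum_{l\geq0}\rho P(-\kappa P)^l\iota
$$
is a differential, and $(V\otimes B,\delta)$ is $B$-linearly homotopy equivalent to $(C\otimes B,\partial+P)$. Tensoring with $Q$ gives the first property. The other two are clear from the formula. \epf

Let $\delta^j_\epsilon$ be the matrix over $R$ obtained from $\delta^j$ by setting $u=\epsilon$, and let $K^j_\epsilon$ be its cokernel.

\section{The Cartier transform}\label{s:cartier}

We shall use the following result.

\begin{theorem}[\cite{OV}, \cite{LSZ}]\label{th:OV}
Let $(\EE,\theta)$ be a Higgs bundle such that any product of $\ell+1$ of the operators $\theta(\xi)$, $\xi\in T_X$, vanishes, where $0\leq\ell\leq p-2$. Let $C^{-1}\EE$ be the flat bundle obtained by gluing the bundles $F^*\EE|_{U_\alpha}$, with the connections $\nabla+\zeta_\alpha(F^*\theta)$, by means of $\exp\gamma_{\alpha\beta}(F^*\theta)$. Then
$$
\dim H^j(C^{-1}\EE)=\dim H^j(\EE)\qquad\text{for } j<p-\ell .
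$$
\end{theorem}
Indeed, by \cite[Sections 2 and 3]{LSZ}, $C^{-1}\EE$ is the inverse Cartier transform of $(\EE,-\theta)$. By \cite[Corollary 2.27]{OV}, the truncations $\tau_{<p-\ell}$ of the de Rham and Higgs complexes are isomorphic in the derived category. The sign of $\theta$ does not affect Higgs cohomology. For $\ell=0$ one gets the equality of Deligne and Illusie
\begin{equation}\label{eq:DI}
\dim H^j(F^*L,\nabla)=h^j(L),\qquad j<p,
\end{equation}
for every vector bundle $L$.

\begin{proposition}\label{p:coker}
There is a $\sigma$-semilinear automorphism $\varphi$ of the graded ring $S$ such that
$$
K^j_1\simeq R\otimes_{\varphi,R}K^j_0\qquad\text{for all } j\leq m.
$$
\end{proposition}
\pf Write $x=(s,t)$. Let $(e_\lambda)$ and $(e'_\lambda)$ be the chosen bases of $H^1(\OO)\oplus H^0(\Omega^1)$ and of $H^1_{dR}$, indexed like the variables $x_\lambda$. Write $\Phi(e_\lambda)=\sum_\nu\Phi_{\nu\lambda}e'_\nu$. This matrix is invertible by Lemma \ref{l:Phi}. Define $\varphi$ to be $\sigma$ on $k$, and on the variables by the equations
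$$
\sum_\lambda\Phi_{\nu\lambda}\,\varphi(x_\lambda)=x_\nu .
$$

Let $Q$ be a finite dimensional $R$-module and put $Q^\varphi=R\otimes_{\varphi,R}Q$. As a vector space this is $k\otimes_{\sigma,k}Q$, and $\varphi(x_\lambda)$ acts on it as $1\otimes x_\lambda$. Thus $C^{-1}\EE_0(Q)$ is glued from copies of $F^*E\otimes Q^\varphi$ by means of
$$
\exp\Bigl(\sum\varphi(s_\lambda)\,c_{\lambda,\alpha\beta}^p+\sum\varphi(t_\nu)\,\gamma_{\alpha\beta}(\omega_\nu)\Bigr),
$$
and its connection on $U_\alpha$ is $\nabla+\sum\varphi(t_\nu)\zeta_\alpha(\omega_\nu)$. In other words, it is the twist of $F^*E\otimes Q^\varphi$ by a cocycle of class
$$
\sum_\lambda\varphi(x_\lambda)\,\Phi(e_\lambda)=\sum_\nu x_\nu e'_\nu\ \in\ (s,t)R\otimes H^1_{dR}(X).
$$
The cocycle that defines $\EE_1(Q^\varphi)$ has the same class. If two cocycles differ by the coboundary of $(y_\alpha)$, with coefficients in $(s,t)R$, then multiplication by $\exp y_\alpha$ identifies the two twists. Since $F^*E\simeq E$ as flat bundles,
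$$
C^{-1}\EE_0(Q)\simeq\EE_1(Q^\varphi).
$$

Apply Theorem \ref{th:OV} with $\ell=m$. As $m<p-m$, the complexes $(V^*\otimes Q,\delta_0)$ and $(V^*\otimes Q^\varphi,\delta_1)$ have cohomology of the same dimension in each degree $j\leq m$. Their terms also have the same dimensions. By induction on $j$, their $j$-th differentials have the same rank for $j\leq m$. Therefore
$$
\dim(K_1^j\otimes_RQ^\varphi)=\dim(K_0^j\otimes_RQ)=\dim\bigl((K_0^j)^\varphi\otimes_RQ^\varphi\bigr).
$$
Every finite dimensional $R$-module is the linear dual of some $Q^\varphi$. So
$$
\dim\Hom_R(K^j_1,Y)=\dim\Hom_R\bigl((K^j_0)^\varphi,Y\bigr)
$$
for all finite dimensional $Y$. By a theorem of Auslander (\cite{A}, see also \cite{B}), a finite dimensional module $K$ over a finite dimensional algebra is determined up to isomorphism by the numbers $\dim\Hom(K,Y)$, where $Y$ runs over the finite dimensional modules. \epf

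\section{The comparison theorem}\label{s:comparison}

For a matrix $A(z)$ over $k[z]$, let $\rk_eA$ be the rank over $k$ of the map it defines between free modules over $k[z]/(z^e)$.

\begin{proposition}\label{p:jets}
Let $t_0\in k^g$, $j\leq m$ and $1\leq e\leq m+1$. Then
$$
\rk_e\,\delta^j(0;0,zt_0)=\rk_e\,\delta^j(1;0,zt_0).
$$
The same holds for each block of $\delta^j$ with respect to (\ref{eq:E}).
\end{proposition}
\pf The matrix $\delta^j(u;zs,zt)$ defines an $S[u]$-linear map
$$
V^j\otimes S[u][z]/(z^e)\to V^{j+1}\otimes S[u][z]/(z^e).
$$
Let $\Delta(u;s,t)$ be its matrix over $S[u]$, formed using bases of the $V^{i,q}$ and the powers of $z$. We must show that $\Delta(0;0,t_0)$ and $\Delta(1;0,t_0)$ have the same rank.

Give $S[u]$ two gradings: the \emph{degree} is the total degree in $(s,t)$, and the \emph{weight} is the total degree in $(u,t)$. The entries of $\Delta$ from $V^{i,q}z^l$ to $V^{i',q'}z^{l'}$ have degree $l'-l$ and weight $i'-i$. Hence every minor of $\Delta$ is homogeneous for both gradings. If a minor $\mu$ has degree $v$ and weight $w$, then
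\begin{equation}\label{eq:minor}
\mu(u;0,t)=u^{w-v}\mu(1;0,t),
\end{equation}
both sides being zero if $w<v$. So $\mu(0;0,t_0)\neq0$ implies $\mu(1;0,t_0)\neq0$, and
\begin{equation}\label{eq:easy}
\rk\Delta(0;0,t_0)\leq\rk\Delta(1;0,t_0).
\end{equation}
This argument applies to each block separately. It therefore suffices to prove the opposite inequality for the whole matrix.

Fix $r\geq1$. Let $J\subset S[u]$ be the ideal generated by the $r\times r$ minors of $\Delta$, and let $J_\epsilon\subset S$ be its image under $u\mapsto\epsilon$. The cokernel of $\Delta(\epsilon;s,t)$ is the $S$-module
$$
K^j_\epsilon\otimes_RS[z]/(z^e),
$$
where $R\to S[z]/(z^e)$ sends $(s,t)$ to $(zs,zt)$. The ideal $J_\epsilon$ is a Fitting ideal of this module, with the same index for $\epsilon=0$ and $\epsilon=1$. The map $R\to S[z]/(z^e)$ commutes with $\varphi$ if we put $\varphi(z)=z$. So Proposition \ref{p:coker} gives $J_1=\varphi(J_0)$. In particular $S/J_0$ and $S/J_1$ have the same Hilbert function.

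Let $T_v$ be the part of $S[u]/J$ of degree $v$. It is a finitely generated $k[u]$-module, graded by the weight, so its torsion is supported at $u=0$. We have just seen that its fibres at $u=0$ and $u=1$ have the same dimension. Hence $T_v$ is torsion free, and $u$ is not a zero divisor in $S[u]/J$.

Now let $\mu$ be an $r\times r$ minor, of degree $v$ and weight $w$, with $\mu(1;0,t_0)\neq0$. Then $w\geq v$. Each monomial of $\mu$ has degree at most $v$ in $t$, so $\mu=u^{w-v}\mu'$ for a polynomial $\mu'$. By the previous paragraph, $\mu'\in J$. By (\ref{eq:minor}),
$$
\mu'(0;0,t_0)=\mu(1;0,t_0)\neq0.
$$
Therefore some $r\times r$ minor of $\Delta(0;0,t_0)$ is nonzero, and (\ref{eq:easy}) is an equality. \epf

\begin{theorem}\label{th:comparison}
Let $p$ be odd and let $X$ lift to $W_2(k)$. Let $M$ be a periodic vector bundle and $\omega$ a global one-form on $X$. Then for $2m<p$
$$
\dim\HH^m\bigl(X,(F^*M\otimes\Omega^*_X,\ \nabla+\omega)\bigr)=\dim\HH^m\bigl(X,(F^*M\otimes\Omega^*_X,\ \omega\wedge)\bigr).
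$$
In particular the left hand side does not change when $\omega$ is multiplied by an element of $k^*$.
\end{theorem}
\pf We first need a fact about matrices.

\begin{lemma}\label{l:matrix}
Let $A(u,z)$ be a matrix over $k[u,z]$ whose $(\lambda,\nu)$ entry is homogeneous of degree $i'_\lambda-i_\nu\leq m+1$, for some integers $i'_\lambda$, $i_\nu$. Suppose that $\rk_eA(0,z)=\rk_eA(1,z)$ for $1\leq e\leq m+1$. Then $A(0,1)$ and $A(1,1)$ have the same rank.
\end{lemma}
\pf Use induction on the size of $A$. We may assume $A\neq0$. Write $A=z^eA'$ with $e$ maximal. Then $e\leq m+1$. If $e=m+1$, the matrix $A'$ is constant and there is nothing to prove.

Let $e\leq m$. The matrix $A'(u,0)$ is nonzero and its entries are monomials in $u$, so $A'(1,0)\neq0$. For $\epsilon=0,1$ we have $\rk_{e+1}A(\epsilon,z)=\rk A'(\epsilon,0)$. The hypothesis thus gives $A'(0,0)\neq0$. So some entry of $A'$, being homogeneous, is a nonzero constant.

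Use this entry to clear its row and its column. These operations are invertible over $k[u,z]$ and preserve the degrees of the entries, so they affect neither the hypothesis nor the conclusion. They bring $A$ to the form $(z^e)\oplus A''$, up to a scalar in the first summand. The smaller matrix $A''$ satisfies the hypothesis. \epf

Write $\omega=\sum t_{0,\nu}\,\omega_\nu$. For $j\leq m$, let $A^j(u,z)$ be the block of $\delta^j(u;0,zt_0)$ belonging to the summand $F^*M$ of $E$. By Proposition \ref{p:model}, its entries are homogeneous of degree $i'-i$, where $i\geq0$ and $i'\leq j+1\leq m+1$. By Proposition \ref{p:jets} and Lemma \ref{l:matrix},
$$
\rk A^j(1,1)=\rk A^j(0,1),\qquad j\leq m.
$$
Apply Proposition \ref{p:model} to $Q=k$, with $(u,s,t)$ acting by $(1,0,t_0)$ or by $(0,0,t_0)$. It shows that the $A^j(1,1)$ and the $A^j(0,1)$ are the differentials of two complexes, with the same terms, that compute the two sides of the asserted equality. This proves the equality.

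Finally, multiplication by $c^i$ on $i$-forms is an isomorphism between the complexes with differentials $\omega\wedge$ and $c\,\omega\wedge$. \epf

Let $N$ be a line bundle with $N^p\simeq\OO$. The canonical connection on $F^*N=N^p$ has the form $d+\omega_N$ for a global one-form $\omega_N$, and $\omega_{N^a}=a\omega_N$ (cf.\ \cite{EO}).

\begin{theorem}\label{th:orderp}
Let $p$ be odd and let $X$ lift to $W_2(k)$. Let $M$ be a periodic vector bundle, $N$ a line bundle with $N^p\simeq\OO$, and $a$ an integer prime to $p$. Then
$$
h^j(M\otimes N^a)=h^j(M\otimes N)
$$
for $2j<p$. If $\dim X\leq(p+1)/2$, this holds for all $j$.
\end{theorem}
\pf Let $2j<p$. By (\ref{eq:DI}) and Theorem \ref{th:comparison},
\begin{equation}\label{eq:koszul}
\begin{aligned}
h^j(M\otimes N^a)&=\dim\HH^j\bigl(X,(F^*M\otimes\Omega^*,\nabla+a\omega_N)\bigr)\\
&=\dim\HH^j\bigl(X,(F^*M\otimes\Omega^*,\omega_N\wedge)\bigr),
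\end{aligned}
\end{equation}
and the last number does not depend on $a$.

Suppose $\dim X\leq(p+1)/2$. Then we have dealt with all $j<\dim X$. The bundle $M^\vee$ is periodic, and Serre duality gives
$$
h^j(M\otimes N^a)=h^{2\dim X-j}(M^\vee\otimes N^{-a}).
$$
This deals with $j>\dim X$. The function $a\mapsto\chi(M\otimes N^a\otimes\Omega^i)$ is polynomial and periodic, hence constant. So $\sum_j(-1)^jh^j(M\otimes N^a)$ does not depend on $a$, and the case $j=\dim X$ follows. \epf

For $M=\OO$ this is the case $n=p$ of the conjecture, in the range stated. For $n=p=2$ there is nothing to prove.

\begin{corollary}
Let $X$, $M$, $N$ be as in Theorem \ref{th:orderp}, and suppose that the zero locus of $\omega_N$ has codimension at least $w$. Then $H^q(X,M\otimes N\otimes\Omega^i)=0$ for $i+q<\min(w,\,p/2)$.
\end{corollary}
\pf The variety $X$ is Cohen--Macaulay, so the Koszul complex $(\Omega^*,\omega_N\wedge)$ is exact in degrees less than $w$. Apply (\ref{eq:koszul}). \epf

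\section{Examples}\label{s:examples}

Now $p$ is any prime. We recall the construction of \cite{Se} and \cite{R}.

Let $G$ be a finite group scheme over $k$ and $T$ its regular representation. Let $\PP$ be the space of lines in $k^3\oplus\End(T)^3$, where $G$ acts trivially on $k^3$ and by left multiplication on $\End(T)$. Let $U\subset\PP$ be the open set where the component in $k^3$ is nonzero and at least one of the three endomorphisms is invertible. The complement of $U$ has codimension three, and $G$ acts freely on $U$. Thus $\pi:U\to Z=U/G$ is a torsor and $Z$ is smooth.

Embed $\PP/G$ in a projective space by the invariant forms of a suitable degree $v$. A general linear section $X$ of dimension two lies in $Z$, and it is smooth by Bertini's theorem. Its preimage $Y$ is a $G$-torsor over $X$. It is also a complete intersection surface in $\PP$, cut out by invariant forms. Hence
\begin{equation}\label{eq:ci}
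H^0(Y,\OO)=k,\qquad H^0(Y,\OO(l))=0\ \ (l<0),\qquad H^1(Y,\OO(l))=0\ \ (l\in\mathbb Z).
\end{equation}
In particular $X$ is connected. A character $\chi$ of $G$ defines a line bundle $L_\chi=(\pi_*\OO_Y\otimes\chi)^G$ on $X$, and $L_{\chi\chi'}\simeq L_\chi\otimes L_{\chi'}$.

\begin{lemma}\label{l:GS}
The order of $L_\chi$ equals the order of $\chi$, and $H^1(X,L_\chi)=H^1(G,\chi)$. Moreover $H^0(X,L_\chi\otimes\Omega^1)=0$ if $G$ is \'etale, or if $G$ has height one and $\chi\neq1$.
\end{lemma}
\pf The Hochschild--Serre spectral sequence and (\ref{eq:ci}) give $H^j(X,L_\chi)=H^j(G,\chi)$ for $j=0,1$. The case $j=0$ shows that $L_\chi$ is trivial only if $\chi$ is. This proves the first two assertions.

The conormal bundle of $X$ in $Z$ is a sum of copies of $\OO_X(-1)$, whose pullback to $Y$ is $\OO_Y(-v)$. The same spectral sequence gives $H^1(X,L_\chi(-1))=0$. By the conormal sequence, it remains to show that $L_\chi\otimes\Omega^1_Z|_X$ has no nonzero section.

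In both cases there is an exact sequence of vector bundles
$$
0\to\OO_Z^{\oplus r}\to\Omega^1_Z\to\mathcal Q\to0,\qquad r=\dim\operatorname{Lie}G,
$$
in which $\pi^*\mathcal Q$ is a subbundle of $\Omega^1_U$. For \'etale $G$ this is clear. If $G$ has height one, the relative Frobenius factors as $U\to Z\to U^{(p)}$, and we take $\mathcal Q=\Omega^1_{Z/U^{(p)}}$. The kernel of $\Omega^1_Z\to\mathcal Q$ is then the pullback from $U^{(p)}$ of the Frobenius twist of $\Omega^1_{U/Z}$ (see \cite{E}; in suitable formal coordinates $x_1,x_2,\dots$ on $U$, coordinates on $Z$ are $x_1^p,\dots,x_r^p,x_{r+1},\dots$). This kernel is trivial, because $\Omega^1_{U/Z}=(\operatorname{Lie}G)^\vee\otimes\OO_U$.

By the Euler sequence and (\ref{eq:ci}), $\Omega^1_{\PP}|_Y$ has no nonzero section. Since $\pi^*L_\chi$ is trivial, neither does $L_\chi\otimes\mathcal Q|_X$. Finally $L_\chi^{\oplus r}$ has no nonzero section if $r=0$ or $\chi\neq1$. \epf

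\begin{theorem}\label{th:counter}
Let $n>1$ be prime to $p$. There exist a smooth projective surface $X$ over $k$ which lifts to a smooth projective scheme over $W(k)$, and a line bundle $L$ of order $n$ on $X$, such that $h^1(L^a)=1$ if $a$ is congruent to a power of $p$ modulo $n$, and $h^1(L^a)=0$ otherwise. In particular the conjecture of Pink and Roessler is false for every $p$.
\end{theorem}
\pf Let $f$ be the order of $p$ modulo $n$. Take the constant group
$$
G=\mathbb F_{p^f}\rtimes\mu_n,
$$
where $\mu_n\subset\mathbb F_{p^f}^*$ acts by multiplication. Let $\chi:G\to\mu_n\subset k^*$ be the projection, and put $L=L_\chi$.

Since $n$ is invertible in $k$, the space $H^1(G,\chi^a)$ consists of the additive maps $\psi:\mathbb F_{p^f}\to k$ with $\psi(\xi x)=\xi^a\psi(x)$ for all $\xi\in\mu_n$. The maps $x\mapsto x^{p^l}$, $0\leq l<f$, form a basis of the space of all additive maps. They are eigenvectors for $\mu_n$, and the exponents $p^l$ are distinct modulo $n$. Lemma \ref{l:GS} now gives the values of $h^1(L^a)$.

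It remains to lift $X$. The group $G$ permutes a basis of $k^3\oplus\End(T)^3$. So the invariant forms are spanned by orbit sums of monomials, and the equations of $Y$ lift to invariant forms over $W(k)$. These define a projective scheme $\mathcal Y$ with an action of $G$. Its special fibre $Y$ is a complete intersection, and it is smooth because it is \'etale over $X$. Hence $\mathcal Y$ is smooth over $W(k)$. The fixed locus of a nontrivial element of $G$ is proper over $W(k)$ with empty special fibre, so it is empty. Thus $\mathcal Y/G$ is a smooth projective lifting of $X$.

For the last assertion, note that $\dim X=2\leq p$, and take $n=p^3-1$ and $a=n-1$. The powers of $p$ form a subgroup of order three in $(\mathbb Z/n)^*$, which does not contain $-1$. \epf

\begin{remark}
{\rm Esnault and Ogus ask, after their Question 3, whether a cyclic \'etale covering of degree prime to $p$ has torsion free crystalline cohomology when its base does. The surface above shows that it need not. Indeed $h^1(\OO_X)=0$, so $H^1_{dR}(X)=0$, and $H^3_{dR}(X)=0$ by duality. Hence the crystalline cohomology of $X$ is torsion free. The cyclic covering $Y/\mathbb F_{p^f}$ has first Betti number zero. But its group $H^1(\OO)$ is nonzero, and hence so is its group $H^1_{dR}$. Therefore its second crystalline cohomology group has torsion.}
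\end{remark}

We end by showing that Theorems \ref{th:comparison} and \ref{th:orderp} fail without the lifting.

\begin{theorem}\label{th:nolift}
Let $p$ be odd. There exist a smooth projective surface $X$ and a line bundle $N$ of order $p$ on $X$ with $h^1(N)=1$ and $h^1(N^a)=0$ for $2\leq a\leq p-1$. For the closed form $\omega=\omega_N$ one has
$$
\dim\HH^1\bigl(X,(\Omega^*_X,d+\omega)\bigr)=1,\qquad \dim\HH^1\bigl(X,(\Omega^*_X,d+2\omega)\bigr)=0.
$$
\end{theorem}
\pf Let $G=\alpha_p\rtimes\mu_p$ be the Frobenius kernel of the group of affine transformations of the line. It has height one. Let $\chi:G\to\mu_p$ be the projection, and put $N=L_\chi$. The group scheme $\mu_p$ is linearly reductive, so
$$
H^1(G,\chi^a)=\bigl(\Hom(\alpha_p,\mathbb G_a)\otimes\chi^a\bigr)^{\mu_p}.
$$
The space $\Hom(\alpha_p,\mathbb G_a)$ is spanned by the inclusion. Hence $H^1(G,\chi^a)$ is one dimensional if $a\equiv1$ modulo $p$, and zero otherwise. Lemma \ref{l:GS} gives the values of $h^1(N^a)$.

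The Cartier isomorphism needs no lifting. Applied to $(F^*N^a,\nabla)=(\OO,d+a\omega)$, it gives an exact sequence of semilinear maps
$$
0\to H^1(X,N^a)\to\HH^1\bigl(X,(\Omega^*_X,d+a\omega)\bigr)\to H^0(X,N^a\otimes\Omega^1).
$$
For $a=1,2$ the last term vanishes by Lemma \ref{l:GS}. \epf

\end{document}
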